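\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vmu}{\bm{\mu}}
\newcommand{\vnu}{\bm{\nu}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OV}{\textsf{OV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Sum-of-Squares Lower Bounds\\ for Sparse Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After $T$ rounds of no-regret learning, the average play is a uniform mixture of $T$ product distributions. Anagnostides, Kalavasis, and Sandholm showed that a \emph{correlated equilibrium (CE)} of this form is hard to find by oblivious rounding of the \emph{sum-of-squares (SoS)} relaxation, even with a verification oracle. Their proof rests on SoS lower bounds for independent set and planted clique. We give a short, self-contained proof that needs neither. It uses one explicit family of games, built on a $3\times3$ distribution that cannot be split into $T$ equally weighted products, although low-degree SoS fails to detect this. The same family yields both of their main theorems, with larger degrees: the bound improves i) from $2^{\Omega(\sqrt{\log n\log\log n})}$ to $n^{1-o(1)}$ for sparsity $n^{1-o(1)}$, and ii) from $\Omega(\log n/\log\log n)$ to $\Omega(\log n)$ for sparsity $\log n$.
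\end{abstract}

\section{Introduction}

Players who keep their regret small in a repeated game approach the set of \emph{correlated equilibria (CE)}~\cite{Aum74,FV97,HM00}. How many rounds does this take if the players are computationally bounded? In every round they randomize independently, so the average of $T$ rounds is a uniform mixture of $T$ product distributions. Such a mixture is called \emph{uniform $T$-sparse}. Hardness of finding a uniform $T$-sparse CE therefore limits what efficient learners can achieve in $T$ rounds~\cite{FGK23}.

For two-player games in normal form, Anagnostides, Kalavasis, and Sandholm~\cite{AKS24} proved unconditional lower bounds for this problem against algorithms based on the \emph{sum-of-squares (SoS)} hierarchy. Their argument reduces independent set and clique to a welfare maximization problem, and then invokes the SoS lower bounds of Tulsiani~\cite{Tul09} and Pang~\cite{Pan21}. It also needs two families of games that resist enumeration, and a further reduction that merges the parts.

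In this paper, we prove the same theorems directly. The idea is to place the hardness in the $T$ components of the mixture. We force each component to choose between two action profiles, and ask for a fractional number of components to choose the first. This is impossible, but SoS needs degree $\Omega(T)$ to notice.

\paragraph{The algorithmic framework} The model is due to Kothari and Mehta~\cite{KM18}, building on the oblivious rounding of Feige, Feldman, and Talgam-Cohen~\cite{FFT16}. An algorithm receives a solution of the SoS relaxation and may ask whether candidates of its choice are equilibria. It has no other access to the game, and its running time is unrestricted. The resources that count are the degree of the relaxation and the number of queries.

\subsection{Preliminaries}

We recall the definitions of~\cite{AKS24}.

\paragraph{Games, correlated equilibria, and sparsity} A game is a pair of payoff matrices $\mat R,\mat C\in[-1,1]^{n\times n}$, for the row and the column player. Mixed strategies lie in the simplex $\Delta^n$, and distributions on $[n]\times[n]$ are viewed as matrices. A \emph{deviation} is a map $\phi:[n]\to[n]$. It is \emph{external} if it is constant, and \emph{internal} if it moves at most one action. Throughout, $\Phi$ is any set of deviations that includes all external and internal ones. This covers the set used in~\cite{AKS24}, as well as the set of all swap deviations.

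\begin{definition}
A distribution $\vmu$ on $[n]\times[n]$ is an \emph{$\epsilon$-CE} if, for every $\phi\in\Phi$,
\begin{equation}\label{eq:CE}
\sum_{i,j}\vmu_{i,j}(\mat R_{i,j}-\mat R_{\phi(i),j})\ge-\epsilon
\quad\text{and}\quad
\sum_{i,j}\vmu_{i,j}(\mat C_{i,j}-\mat C_{i,\phi(j)})\ge-\epsilon.
\end{equation}
It is \emph{uniform $T$-sparse} if $\vmu=\frac1T\sum_{t=1}^T\vx^{(t)}\otimes\vy^{(t)}$ for some $\vx^{(t)},\vy^{(t)}\in\Delta^n$.
\end{definition}

\paragraph{SoS and pseudo-equilibria} Consider a finitely supported signed measure of total mass $1$, and write $\pE$ for summation against it. It is a \emph{degree-$d$ pseudo-distribution satisfying} the polynomial constraints $\{f_i\ge0\}_i$ if
\begin{equation}\label{eq:pseudo}
\pE\Big[g^2\prod_{i\in J}f_i\Big]\ge0
\quad\text{whenever}\quad 2\deg g+\sum_{i\in J}\deg f_i\le d,
\end{equation}
where $g$ is any polynomial and $J$ is any set of constraints, possibly empty. An equation counts as two inequalities.

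\begin{definition}
A degree-$d$, uniform $T$-sparse \emph{$\epsilon$-pseudo-CE} is a degree-$d$ pseudo-distribution on $(\vx^{(t)},\vy^{(t)})_{t\in[T]}$ that satisfies the constraints $\vx^{(t)},\vy^{(t)}\in\Delta^n$ and the inequalities~\eqref{eq:CE} for $\vmu=\frac1T\sum_t\vx^{(t)}\otimes\vy^{(t)}$. For $\epsilon=0$ we call it a \emph{pseudo-CE}.
\end{definition}

Expanding the product in~\eqref{eq:pseudo} shows that a pseudo-CE is an $\epsilon$-pseudo-CE for every $\epsilon\ge0$.

\paragraph{Oblivious rounding with a verification oracle} A \emph{verification oracle} receives strategies $(\vx^{(t)},\vy^{(t)})_{t\in[T]}$ and accepts exactly when their uniform mixture is an $\epsilon$-CE of the game.

\begin{definition}
A \emph{degree-$d$, $q$-query $\OV$ rounding algorithm} is given an arbitrary degree-$d$, uniform $T$-sparse $\epsilon$-pseudo-CE of an unknown game. After at most $q$ adaptive calls to the verification oracle, it must return a uniform $T$-sparse $\epsilon$-CE of that game. We allow randomized algorithms that succeed with probability at least $2/3$.
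\end{definition}

\subsection{Our results}

In both statements, $n$ is sufficiently large. We start with high precision.

\begin{theorem}\label{thm:high}
Let $8\le T\le n$ and $0\le\epsilon\le n^{-4}$. Every degree-$d$, $q$-query $\OV$ rounding algorithm for uniform $T$-sparse $\epsilon$-CE has $d=\Omega(T)$ or $q=2^{\Omega(n)}$.
\end{theorem}

For $T=n^{1-o(1)}$, this implies Theorem~1.8 of~\cite{AKS24}, where the degree bound is $2^{\Omega(\sqrt{\log n\log\log n})}$ and $\epsilon=n^{-c}$ for some constant $c$. It also shows that the sparsity and the degree can both be linear in $n$. The result for low precision is as follows.

\begin{theorem}\label{thm:low}
Let $T=\Theta(\log n)$ and $0\le\epsilon\le(\log n)^{-4}$. Every degree-$d$, $q$-query $\OV$ rounding algorithm for uniform $T$-sparse $\epsilon$-CE has $d=\Omega(\log n)$ or $q=n^{\Omega(\log n)}$.
\end{theorem}

For $T=\log n$, this implies Theorem~1.9 of~\cite{AKS24}, where the degree bound is $\Omega(\log n/\log\log n)$ and $\epsilon=(\log n)^{-c}$ for some constant $c$.

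\subsection{Technical overview}

As in~\cite{KM18,AKS24}, we construct many games that share a pseudo-equilibrium but have no sparse equilibrium in common. One construction serves both regimes.

\begin{theorem}\label{thm:family}
Let $T\ge8$, $1\le k\le n-4$, and $0\le\epsilon\le10^{-5}\max\{T,k\}^{-3}$. There is a family of $\binom{n-3}{k}$ games of size $n\times n$ such that
\begin{enumerate}
\item all the games share a uniform $T$-sparse pseudo-CE of degree $\lfloor T/2\rfloor-2$, and
\item no uniform $T'$-sparse distribution with $T'\le T$ is an $\epsilon$-CE of two of the games.
\end{enumerate}
\end{theorem}

\paragraph{A hard distribution} Let $N=12T$, and let $\vmu^\star$ be the distribution supported on $[3]\times[3]$ and given there by
\begin{equation}\label{eq:mustar}
\vmu^\star=\frac1N\begin{pmatrix}0&6T+1&1\\6T-5&0&1\\1&1&0\end{pmatrix}.
\end{equation}
Since the diagonal is zero, no component of $\vmu^\star$ can use both $(1,2)$ and $(2,1)$. Among $T$ equally weighted components, the first cell needs more than half, and the second needs more than the remainder. Thus $\vmu^\star$ is far from being uniform $T$-sparse (Lemma~\ref{lem:far}). A fractional number of components would resolve the conflict, and so $\vmu^\star$ does look uniform $T$-sparse to SoS (Lemma~\ref{lem:pseudo}).

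\paragraph{Hard games} Each game consists of a weighted rock-paper-scissors game on $[3]$ and a matching pennies game on a hidden set of $k$ other actions. The distribution $\vmu^\star$ is a CE of all of them (Lemma~\ref{lem:complete}). Conversely, a CE that enters the second part reveals the hidden set, and a CE that stays in the first part is forced to be $\vmu^\star$. So an approximate CE common to two games is close to $\vmu^\star$ (Lemma~\ref{lem:sound}). Sparsity plays no role in this half of the proof.

\subsection{Related work}

The closest work is~\cite{AKS24}, which extends the lower bounds of~\cite{KM18} for Nash equilibria. From these two papers we take the overall plan, and the idea of offering both players an exit into a game with a hidden support. Hiding a support to defeat enumeration goes back to Daskalakis and Papadimitriou~\cite{DP09}, and matching pennies on a hidden set is the high-precision family used in~\cite{AKS24}. What is new here is the distribution $\vmu^\star$, the use of an integrality obstruction across the components of the mixture, and the games that single out $\vmu^\star$.

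The other ingredients are classical. The cycle through the six off-diagonal cells of a $3\times3$ game is due to Shapley~\cite{Sha64}, and Moulin and Vial~\cite{MV78} gave a CE supported on those cells. Rock-paper-scissors with an additional action appears in the work of Viossat~\cite{Vio07}. Lemma~\ref{lem:far} is a weighted form of the fooling-set argument from communication complexity. Lemma~\ref{lem:knapsack} is a case of Grigoriev's knapsack lower bound~\cite{Gri01}. We prove it in full, following Potechin's reduction to polynomials that are symmetric outside a small set~\cite{Pot19}. We carry out that reduction by averaging an eigenvector, in the spirit of Kurpisz, Lepp\"anen, and Mastrolilli~\cite{KLM16}.

In a different direction, Chen, Daskalakis, Farina, Golowich, and Platanos~\cite{CDF26} recently proved PPAD-hardness for sparse coarse correlated equilibria with three players and, under the PCP-for-PPAD conjecture, for sparse CE with two players. Their results concern general algorithms and arbitrary mixture weights. They give conditional lower bounds, for subpolynomial sparsity, and are incomparable with the theorems above.

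\section{Further preliminaries}

\paragraph{Notation} We write $\ve_i$ for the $i$th unit vector, $\mat I$ for the identity matrix, and $\mat 0$ and $\mat 1$ for the all-zeros and all-ones matrices. The inner product and the $\ell_1$ norm of matrices are entrywise. The falling factorial is $(r)_a=r(r-1)\cdots(r-a+1)$. For $\vz\in\{0,1\}^m$ and $A\subseteq[m]$, we let $z_A=\prod_{t\in A}z_t$ and $s=z_1+\dots+z_m$.

\paragraph{The knapsack pseudo-distribution} The only fact we need about SoS is that it cannot tell whether $s$ is an integer.

\begin{lemma}[\cite{Gri01}]\label{lem:knapsack}
For $m\ge1$ and any real $r$ with $|r-m/2|\le1$, there is a signed measure on $\{0,1\}^m$ with $\pE[1]=1$ such that
\begin{enumerate}
\item[(i)] $\pE[(s-r)w]=0$ for every polynomial $w$ of degree less than $m$, and
\item[(ii)] $\pE[p^2]\ge0$ for every polynomial $p$ of degree at most $m/2$.
\end{enumerate}
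\end{lemma}

\begin{proof}
The monomials $z_A$ form a basis of the functions on the cube, so $\pE[z_A]=(r)_{|A|}/(m)_{|A|}$ defines a signed measure. If $|A|=a<m$, then $sz_A=az_A+\sum_{t\notin A}z_{A\cup\{t\}}$. Hence $\pE[sz_A]=a\,\pE[z_A]+(r-a)\,\pE[z_A]$, which gives (i).

For disjoint sets $A$ and $B$ of sizes $a$ and $b$, induction on $b$ gives
\[
\pE\Big[z_A\prod_{t\in B}(1-z_t)\Big]=\frac{(r)_a\,(m-r)_b}{(m)_{a+b}}.
\]
This is nonnegative when $a,b\le m/2$. Therefore $\pE[g^2]\ge0$ for every function $g$ that depends on at most $m/2$ coordinates.

To prove (ii), we show that each eigenvalue $\lambda$ of the symmetric matrix $(\pE[z_Az_B])_{|A|,|B|\le m/2}$ is nonnegative. View an eigenvector as a polynomial $p=\sum_Bp_Bz_B$, and choose $A$ with $p_A\ne0$. Permutations of $[m]$ preserve the eigenspace. Averaging $p$ over those that fix $A$ pointwise does not change $p_A$, so we may assume that $p$ is symmetric in the variables outside $A$. On the cube, the $j$th elementary symmetric polynomial in these variables equals $\binom{s-\sum_{t\in A}z_t}{j}$. Thus $p=Q((z_t)_{t\in A},s)$ for a polynomial $Q$ of degree at most $m/2$. Put $g=Q((z_t)_{t\in A},r)$. Then $p^2-g^2$ is $s-r$ times a polynomial of degree less than $m$, and (i) yields
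\[
\lambda\sum_Bp_B^2=\pE[p^2]=\pE[g^2]\ge0.\qedhere
\]
\end{proof}

\section{A hard distribution for SoS}

This section proves the two properties of the distribution $\vmu^\star$ in~\eqref{eq:mustar}. First, it is far from every sparse uniform mixture.

\begin{lemma}\label{lem:far}
If $\vmu$ is uniform $T'$-sparse with $T'\le T$, then $\|\vmu-\vmu^\star\|_1\ge1/N$.
\end{lemma}

\begin{proof}
A product distribution $\vnu$ has $\vnu_{1,2}\vnu_{2,1}=\vnu_{1,1}\vnu_{2,2}$. It therefore satisfies at least one of
\[
\text{(a)}\ \ \vnu_{1,2}\le\vnu_{1,1}+\vnu_{2,2},
\qquad\qquad
\text{(b)}\ \ \vnu_{2,1}\le\vnu_{1,1}+\vnu_{2,2}.
\]
If at least half of the components of $\vmu$ satisfy (a), then
\[
\vmu_{1,2}-\vmu_{1,1}-\vmu_{2,2}\le\frac12=\vmu^\star_{1,2}-\frac1N.
\]
Otherwise, all but at most $(T'-1)/2$ components satisfy (b), and
\[
\vmu_{2,1}-\vmu_{1,1}-\vmu_{2,2}\le\frac{T'-1}{2T'}\le\frac12-\frac1{2T}=\vmu^\star_{2,1}-\frac1N.
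\]
Since $\vmu^\star_{1,1}=\vmu^\star_{2,2}=0$, either inequality gives the claim.
\end{proof}

Second, SoS treats $\vmu^\star$ as if it were uniform $T$-sparse.

\begin{lemma}\label{lem:pseudo}
Let $T\ge8$ and $d=\lfloor T/2\rfloor-2$. There is a single degree-$d$ pseudo-distribution that is a uniform $T$-sparse pseudo-CE of every $n\times n$ game in which $\vmu^\star$ is an exact CE.
\end{lemma}

\begin{proof}
Let $m=T-4$ and $r=m/2+1/4$, so that $d\le m/2$. For $\vz\in\{0,1\}^m$ and $t\le m$, set
\[
\vx^{(t)}=z_t\ve_1+(1-z_t)\ve_2,\qquad\vy^{(t)}=z_t\ve_2+(1-z_t)\ve_1.
\]
With $\vv_i=\frac{11}{12}\ve_i+\frac1{12}\ve_3$, let the last four pairs of strategies be $(\ve_1,\vv_2)$, $(\vv_1,\ve_2)$, $(\ve_2,\vv_1)$, and $(\vv_2,\ve_1)$. Our pseudo-distribution is the image of the signed measure of Lemma~\ref{lem:knapsack} under this affine map.

The sum of the $T$ products has $s+\frac{11}6$ in cell $(1,2)$, has $m-s+\frac{11}6$ in cell $(2,1)$, and has $\frac1{12}$ in the other four off-diagonal cells of $[3]\times[3]$. It is zero elsewhere. Hence, on the cube,
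\[
\frac1T\sum_{t=1}^T\vx^{(t)}\otimes\vy^{(t)}=\vmu^\star+\frac{s-r}{T}\,(\ve_1\otimes\ve_2-\ve_2\otimes\ve_1).
\]
The CE inequalities are linear in this matrix and hold at $\vmu^\star$. So each of them takes the form $\alpha+\beta(s-r)\ge0$ with constants $\alpha\ge0$ and $\beta$. Each simplex constraint becomes a nonnegative constant or a literal, $z_t$ or $1-z_t$. None of these substitutions increases the degree.

Expanding a product as in~\eqref{eq:pseudo}, we therefore obtain, on the cube,
\[
g^2\prod_{i\in J}f_i=\gamma\,g^2\ell+(s-r)w,
\]
where $\gamma\ge0$, $\ell$ is a product of literals, $\deg(g\ell)\le d$, and $\deg w<d$. Since $\ell=\ell^2$ on the cube, Lemma~\ref{lem:knapsack} shows that the pseudo-expectation of this product is $\gamma\,\pE[(g\ell)^2]\ge0$.
\end{proof}

\section{Hard games under correlated equilibria}

Let $U=\{4,\dots,n\}$. For each $S\subset U$ of size $k\le n-4$, define the game $\cG_S=(\mat R,\mat C)$ in blocks indexed by $[3]$ and $U$:
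\[
\mat R=\begin{pmatrix}\mat K-\mat I&-\mat 1\\ \mat 0&\mat H^S\end{pmatrix},
\qquad
\mat C=\begin{pmatrix}-\mat K-\mat I&\mat 0\\-\mat 1&-\mat H^S\end{pmatrix},
\]
where
\[
\mat K=\frac1N\begin{pmatrix}0&\frac1{6T+1}&-1\\[2pt]-\frac1{6T-5}&0&1\\[2pt]1&-1&0\end{pmatrix},
\qquad
\mat H^S_{i,j}=\begin{cases}\frac1k-1&\text{if }i\in S\text{ and }j=i,\\ \frac1k&\text{if }i\in S\text{ and }j\ne i,\\0&\text{if }i\notin S.\end{cases}
\]
All payoffs lie in $[-1,1]$. We call the six off-diagonal cells of $[3]\times[3]$ the \emph{cycle}. The matrix $\mat K$ is chosen so that $\vmu^\star_{i,j}\mat K_{i,j}=\pm1/N^2$ on the cycle, with one sign of each kind in every row and every column.

\begin{lemma}[Completeness]\label{lem:complete}
The distribution $\vmu^\star$ is an exact CE of every $\cG_S$.
\end{lemma}

\begin{proof}
Consider the contribution of a recommendation $i\in[3]$ to the row player's payoff. Obeying contributes $\sum_{j\le3}\vmu^\star_{i,j}\mat K_{i,j}=0$. Switching to an action in $U$ also contributes $0$. Switching to $i'\in[3]\setminus\{i\}$ contributes
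\[
\sum_{j\le3}\vmu^\star_{i,j}\mat K_{i',j}-\vmu^\star_{i,i'}\le\frac1N-\frac1N=0.
\]
So no deviation helps. The same computation applies to the column player, with $-\mat K$ in place of $\mat K$ and columns in place of rows.
\end{proof}

For the converse, we use that each player has a \emph{safe strategy}, which pays exactly $0$ against every action of the opponent. For the row player it is any action in $U\setminus S$, and for the column player it is the uniform distribution on $S$. Deviating to a mixed strategy, externally or from a single recommendation, is an average of deviations in $\Phi$. It thus gains at most $\epsilon$ in an $\epsilon$-CE.

\begin{lemma}[Soundness]\label{lem:sound}
If $\vmu$ is an $\epsilon$-CE of both $\cG_S$ and $\cG_{S'}$ with $S\ne S'$, then
\[
\|\vmu-\vmu^\star\|_1\le12(k^2+N^2)\epsilon.
\]
\end{lemma}

\begin{proof}
We first show that $\vmu$ is concentrated on the cycle. In $\cG_S$, external deviations to the safe strategies give $\langle\vmu,\mat R\rangle\ge-\epsilon$ and $\langle\vmu,\mat C\rangle\ge-\epsilon$. The matrix $\mat R+\mat C$ is zero on the cycle and on $U\times U$, and is at most $-1$ on all other cells. Hence those other cells have mass at most $2\epsilon$, and $\langle\vmu,\mat R\rangle\le-\langle\vmu,\mat C\rangle\le\epsilon$.

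Let $\vy$ be the column marginal of $\vmu$, and let $\eta=\sum_{j\in U}\vy_j$. An external deviation to row $i\in S$ earns $\eta/k-\vy_i$, so
\[
\eta/k-\vy_i\le2\epsilon.
\]
The game $\cG_{S'}$ gives the same bound for $i\in S'$. Summing over $k+1$ distinct elements of $S\cup S'$ yields $\eta/k\le2(k+1)\epsilon$. The cycle therefore has mass at least $1-\eta-2\epsilon\ge1-6k^2\epsilon$.

We next compare $\vmu$ with $\vmu^\star$ on the cycle. In the first three rows $\mat R$ is at most $\mat K$ (padded with zeros), and in the first three columns $\mat C$ is at most $-\mat K$. Deviating from a single recommendation to the safe strategy thus gives
\[
\sum_{j\le3}\vmu_{i,j}\mat K_{i,j}\ge-\epsilon\quad(i\in[3]),
\qquad
-\sum_{i\le3}\vmu_{i,j}\mat K_{i,j}\ge-\epsilon\quad(j\in[3]).
\]
In terms of the ratios $\rho_{i,j}=\vmu_{i,j}/\vmu^\star_{i,j}$, these six inequalities say that each term of the closed sequence
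\[
\rho_{1,2},\ \rho_{1,3},\ \rho_{2,3},\ \rho_{2,1},\ \rho_{3,1},\ \rho_{3,2},\ \rho_{1,2}
\]
is at least the next term minus $N^2\epsilon$. So any two ratios differ by at most $5N^2\epsilon$. Their $\vmu^\star$-weighted average is the mass of the cycle, and so every ratio is at least $1-\delta$, where $\delta=6(k^2+N^2)\epsilon$. Hence $\vmu\ge(1-\delta)\vmu^\star$ entrywise. As both are probability distributions, $\|\vmu-\vmu^\star\|_1\le2\delta$.
\end{proof}

\paragraph{Putting everything together} The theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Take the family $\{\cG_S\}_S$. The first item follows from Lemmas~\ref{lem:pseudo} and~\ref{lem:complete}. For the second, note that $12N(k^2+N^2)\le20880\max\{T,k\}^3$, so $12(k^2+N^2)\epsilon<1/N$. By Lemma~\ref{lem:sound}, an $\epsilon$-CE of two of the games is at distance less than $1/N$ from $\vmu^\star$. By Lemma~\ref{lem:far}, it is not uniform $T'$-sparse for any $T'\le T$.
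\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:high} and~\ref{thm:low}]
Suppose that $d\le\lfloor T/2\rfloor-2$, and give the algorithm the shared pseudo-CE of Theorem~\ref{thm:family}. Fix its random bits and reject all its queries. The queries and the output form at most $q+1$ candidates, each an $\epsilon$-CE of at most one game. On every remaining game, this is the true execution and it fails. Averaging over the random bits gives $q+1\ge\frac23\binom{n-3}{k}$.

For Theorem~\ref{thm:high}, take $k=\lfloor(n-3)/2\rfloor$, so that $\binom{n-3}{k}\ge2^{n-3}/n$. For Theorem~\ref{thm:low}, take $k=T$, so that $\binom{n-3}{k}\ge(\frac{n-3}{k})^k=n^{\Omega(\log n)}$. In both cases, $\epsilon\le10^{-5}\max\{T,k\}^{-3}$ once $n$ is large.
\end{proof}

\section{Conclusions and future research}

Both main theorems of~\cite{AKS24} follow, with better degree bounds, from counting the components of a uniform mixture. Two limitations of this argument lie outside those statements but suggest further questions. First, our degree grows with $T$ and is weak for constant $T$. The construction in~\cite{AKS24} repeats a single pseudo-Nash equilibrium, and so retains its degree at smaller sparsities. Second, we rely on the weights being equal, as they are in the definition of the problem: with arbitrary weights, $\vmu^\star$ is a mixture of three products. It would be interesting to find an equally short proof that allows arbitrary weights, or one that applies to coarse correlated equilibria.

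\end{document}
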